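\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\f}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\m}{\mathbf m}
\newcommand{\Dem}{\mathsf D}
\newcommand{\ext}{\mathsf e}
\newcommand{\con}{\mathsf i}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
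\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Stanley decompositions of unitary highest weight modules]{Stanley decompositions of orthogonal covariants and of all unitary highest weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erickson and Hunziker decomposed the modules of covariants for $\GL(V)$ and $\Sp(V)$ by means of lattice paths, and proposed doing the same for every unitary highest weight Harish-Chandra module. For $\Or(V)$ their results are confined to exterior powers of $V$. We treat all the remaining cases.

In the first half of the paper we give an explicit Stanley decomposition for the $\Or(V)$-covariants of any number of vectors and of any irreducible type. It is indexed by tableaux and families of non-intersecting lattice paths with painted points on the diagonal. In the second half we decompose the unitary highest weight modules which do not come from dual pairs, including those of types $\mathsf E_6$ and $\mathsf E_7$. As a result, every unitary highest weight module has an explicit Stanley decomposition and a subtraction-free Hilbert--Poincar\'e series.
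\end{abstract}

\maketitle

\section{Introduction}

A \emph{Stanley decomposition} expresses a graded module over a polynomial ring as a finite direct sum of spaces $\C[\text{some of the variables}]\cdot\eta$, each free on a homogeneous element $\eta$. Such decompositions exist by Gr\"obner theory. The problem is to describe one combinatorially. Erickson and Hunziker~\cite{EH1} posed this problem for the unitary highest weight modules of the groups of Hermitian type, and our goal is to complete its solution. The Hilbert series of these modules are known as alternating sums, from the resolutions in~\cite{EnH,EW}. A Stanley decomposition gives a positive formula, and a basis as well.

\subsection{Modules of covariants}

Let $H$ be a classical group acting on a sum $W$ of copies of $V$ and $V^*$. By Howe duality, the modules of covariants $M_\sigma=(\C[W]\otimes U_\sigma)^H$ are unitary highest weight modules. For rings of invariants, decompositions by lattice paths come from the theory of determinantal rings~\cite{HT,Con}. The main results of~\cite{EH1} cover the polynomial representations $U_\sigma$ of $\GL(V)$ and their duals, all representations of $\Sp(V)$, and the representations $\Wedge^mV$ of $\Or(V)$. The sequel~\cite{EH2} adds all rational representations of $\GL(V)$. It keeps the restriction on $\Or(V)$, and explains that the orthogonal trace relations obstruct its method.

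\noindent\emph{\textbf{New results:}} Theorem~\ref{thm:O} gives a Stanley decomposition of $(\C[V^n]\otimes U_\sigma)^{\Or(V)}$ for all $n$, $\dim V$ and $\sigma$. We use $\lfloor\frac12\dim V\rfloor$ paths running along the diagonal, in place of the $\dim V$ paths of~\cite{Con,EH1,EH2} running toward it. The generators are built from exterior products, contractions and the Hodge star. We prove linear independence directly and then count dimensions, so no straightening law is needed. The count uses the orthogonal Pieri rules~\cite{Sun,Oka} and the known correspondence between arc diagrams and oscillating tableaux (see~\cite{Kra}).

\subsection{Beyond dual pairs}

Infinitely many non-free unitary highest weight modules of $\so^*(2n)$, $\so(2,N)$, $\mathsf E_6$ and $\mathsf E_7$ do not arise from dual pairs. Of these, \cite{EH1,EH2} treat the Wallach representations in simply laced type. Pand\v zi\'c and Zhang~\cite{PZ} recently found the $K$-types of one non-scalar family.

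\noindent\emph{\textbf{New results:}} Section~\ref{sec:beyond}, and in particular Theorem~\ref{thm:all}, gives Stanley decompositions for all of these modules. We realize each module as a space of sections on a flag variety of $K$, in the spirit of the derived functor realizations in~\cite{Ada}. We then apply the filtration of Littelmann and Seshadri~\cite{LS}. This reduction is uniform, but the resulting factors are computed case by case. Many of them are Schubert patches, for which excited diagrams~\cite{IN,GK} play the part of lattice paths. Theorems~\ref{thm:O} and~\ref{thm:all}, the results of~\cite{EH2} for $\GL(V)$ and $\Sp(V)$, and the elementary cases in Section~\ref{sub:class} together cover every unitary highest weight module.

\section{Arc diagrams and lattice paths}

In this section and the next, fix $k=2r+\delta\geq1$ with $\delta\in\{0,1\}$. We draw $\PP=\{(i,j)\mid 1\le i\le j\le n\}$ in matrix coordinates. Let $I=\{i_1<\dots<i_\ell\}\subseteq[n]$ with $\ell\le r$. Put $i_0=0$, and $i_s=\infty$ for $s>\ell$.

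\subsection{Arc diagrams}

We view $(i,j)\in\PP$ as an arc, called a loop if $i=j$. An arc $(i',j')$ \emph{encloses} $(i,j)$ if $i'<i$ and $j<j'$. A \emph{nesting} is a sequence of arcs, each enclosing the next. To $I$ we attach the nesting of \emph{rays} $(i_s,\,n+\ell+1-s)$, for $1\le s\le\ell$.

Let $G$ be a finite multiset on $\PP$. For $0\le i\le j\le n+1$, let $h_G(i,j)$ be the largest size of a nesting of rays and arcs of $G$, all with left endpoint $\le i$ and right endpoint $\ge j$. On the \emph{border} we have $h_G(0,j)=0$ and $h_G(i,n+1)=\#\{s\mid i_s\le i\}$. On $\PP$ we have
\begin{equation}\label{rec}
h_G(i,j)=\begin{cases}h_G(i-1,j+1)+1,&(i,j)\in G,\\ \max\{h_G(i-1,j),\,h_G(i,j+1)\},&(i,j)\notin G.\end{cases}
\end{equation}
The \emph{level} of an arc $(i,j)\in G$ is $h_G(i,j)$. The $s$th ray has level $s$.

\begin{dfn}\label{def:diagram}
An \emph{$I$-diagram} is a pair $(G,E)$, with $E\subseteq[n]$ a set of \emph{painted} vertices, such that:
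\begin{enumerate}
\item the loops of $G$ have level $\le r+\delta$, and its other arcs have level $\le r$;
\item each $j\in E$ satisfies $h_G(j-1,j+\delta)=r$ and $h_G(j-1,j+1)<r+\delta$.
\end{enumerate}
\end{dfn}

\subsection{Families of lattice paths}

For each $1\le s\le r$ with $k+1-2s\le n$, choose a path in $\PP$ with south and east steps,
\begin{equation}\label{ends}
\bp_s:(1,\;k+1-2s)\longrightarrow(\min\{i_s,\,n-k+2s\},\;n).
\end{equation}
We require the paths to be disjoint, and to avoid the diagonal if $k$ is odd. Let $\f$ be their union, together with the whole diagonal if $k$ is odd. Let $\mathcal F_I$ be the set of all such $\f$. Note that $\#\f$ depends only on $I$.

\begin{dfn}
A \emph{peak} of $\f$ is an east-to-south turn $(i,j)$ of some $\bp_s$. It is \emph{low} if $j-i=k+1-2s$, and then it \emph{lies over} the vertex $\lceil(i+j)/2\rceil$. All other peaks are \emph{high}. A vertex $j$ is \emph{paintable} if $(j,j)\in\f$ and $h_\f(j-1,j+\delta)=r$. For a set $E$ of paintable vertices, the set of \emph{corners} $\cor(\f,E)$ consists of the high peaks, and the low peaks lying over elements of $E$.
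\end{dfn}

\begin{lemma}\label{lem:intervals}
A pair $(G,E)$ is an $I$-diagram if and only if there is an $\f\in\mathcal F_I$ such that all elements of $E$ are paintable and
\[
\cor(\f,E)\subseteq\supp G\subseteq\f .
\]
In this case $\f$ is unique, and every corner on $\bp_s$ has level $s$ in $G$.
\end{lemma}

\begin{proof}
Put $h_0(i,j)=\lceil(k-j+i)/2\rceil$. Consider the integer functions $H$ on $\{0\le i\le j\le n+1\}$ such that:
\begin{itemize}
\item[(a)] $H=\max\{h_\varnothing,h_0\}$ on the border;
\item[(b)] $\max\{H(i-1,j),H(i,j+1)\}\le H(i,j)\le H(i-1,j+1)+1$ on $\PP$;
\item[(c)] $H=h_0$ wherever $j-i\le1$.
\end{itemize}
Conditions (b) and (c) imply $H\ge h_0$. Taking contour lines gives a bijection from these functions to $\mathcal F_I$, namely
\[
H\longmapsto\f=\{(i,j)\in\PP\mid H(i,j)=H(i-1,j+1)+1\}.
\]
Indeed, by (b) the northeast rims of the regions $\{H\ge s\}$ are disjoint paths $\bp_s$. By (a) their endpoints are~\eqref{ends}. By (c) they stay in $\PP$, and the diagonal is one further contour if $k$ is odd. Conversely, a family determines $H$, which equals $s$ on $\bp_s$ and between $\bp_s$ and the next contour. Apart from the diagonal for odd $k$, the peaks are exactly the points where $H$ exceeds its values at both the north and east neighbors. A peak is low exactly when $H=h_0$ there.

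Suppose that $G$ satisfies Definition~\ref{def:diagram}(1). Then $H=\max\{h_G,h_0\}$ satisfies (a)--(c), and so defines a family $\f$. If $(i,j)\in G$, both $h_G$ and $h_0$ increase by $1$ from $(i-1,j+1)$ to $(i,j)$. Hence $\supp G\subseteq\f$. At a high peak we have $h_G=H$, so the peak lies in $G$ by~\eqref{rec}.

Conversely, let $\f$ correspond to $H$, and suppose that $\supp G$ is contained in $\f$ and contains the high peaks. Induction from the border, using~\eqref{rec}, gives $h_G\le H$, which implies condition (1). The same induction gives $h_G=H$ at every point where $H>h_0$. For such a point either has a north or east neighbor with the same value of $H$, or is a high peak; and $H>h_0$ holds at that neighbor, or at the northeast neighbor of the peak. Thus $H=\max\{h_G,h_0\}$, and $\f$ is unique.

Now fix $\f$, and examine condition (2) at a vertex $j$ as $G$ ranges over these multisets. Since $h_0(j-1,j+1)=r+\delta-1$, the inequality in (2) says that $(j,j)\in\f$. For the equality, put $a_s=(j-1-r+s,\;j+\delta+r-s)$. If $a_s$ is a peak of $\bp_s$ and $s<r$, then (b) and $H\ge h_0$ force $a_{s+1}$ to be a peak of $\bp_{s+1}$. So the low peaks over $j$ are $a_r,\dots,a_{q+1}$ for some $0\le q\le r$, and $H(a_q)=q$. By~\eqref{rec}, for $s>q$,
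\[
h_G(a_s)=s\iff a_s\in G\text{ and }h_G(a_{s-1})=s-1.
\]
The value $h_G(a_q)$ does not depend on $G$. Either $a_q$ is on the border, or it has a north or east neighbor at which $H=q>h_0$, and then $h_G(a_q)=q$. Therefore $h_G(a_r)=r$ if and only if $h_\f(a_r)=r$ and $G$ contains $a_r,\dots,a_{q+1}$. In that case $h_G(a_s)=s$ for all $s>q$.
\end{proof}

\subsection{Counting diagrams}

Let $V=\C^k$, and let $\tau$ be a partition with $\ell(\tau)\le r$. Let $\mathcal B(\tau)$ be the set of triples $(T,G,E)$, where $T\in\SSYT(\tau,n)$ and $(G,E)$ is an $I$-diagram for the first column $I$ of $T$. The \emph{multidegree} $(d_1,\dots,d_n)$ of a triple is defined as follows: $d_j$ counts the entries $j$ of $T$ and the endpoints of arcs of $G$ at $j$ (two for a loop), plus $\delta$ if $j\in E$.

\begin{lemma}\label{lem:count}
The number of elements of $\mathcal B(\tau)$ of multidegree $(d_1,\dots,d_n)$ is the multiplicity in $S^{d_1}V\otimes\dots\otimes S^{d_n}V$ of the simple $\SO(V)$-module with highest weight $\tau$.
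\end{lemma}

\begin{proof}
For $\ell(\mu)\le r$, let $\chi_\mu$ be the character of the $\Or(V)$-module $U_\mu$, restricted to $\SO(V)$. Write $\xi\prec\mu$ if $\mu/\xi$ is a horizontal strip. We need the Pieri rule in the form
\begin{equation}\label{pieri}
\chi_\mu\cdot\sum_d x^d\ch S^dV=\sum_{\ell(\nu)\le r}\chi_\nu\sum_{\xi\prec\mu,\;\xi\prec\nu}x^{|\mu|+|\nu|-2|\xi|}\,w(\mu,\xi).
\end{equation}
Here $w(\mu,\xi)$ has a factor $(1-x^2)^{-1}$ if $\ell(\xi)<r+\delta$. It has a factor $1+x^\delta$ if $k$ is odd and $\ell(\xi)=r$, or if $k$ is even and $\ell(\xi)<r=\ell(\mu)$. There are no other factors.

This is a variant of the rules in~\cite{Sun,Oka}, and we include a derivation. For odd $k$ put $\phi_m=z^m-z^{-m}$, with $m\in\frac12+\mathbb N$. For even $k$ put $\phi_0=1$, and $\phi_m=z^m+z^{-m}$ for integers $m\ge1$. By Weyl's formula, $\chi_\mu$ is $\det(\phi_{\mu_j+\rho_j}(z_i))$ divided by a fixed denominator. The coefficient of $\phi_l$ in $\phi_m/((1-xz)(1-x/z))$ is
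\[
\frac{x^{|l-m|}+(-1)^\delta x^{l+m}}{1-x^2}=\sum_{y\le\min\{l,m\}}x^{l+m-2y}w_y,
\]
halved if $m=0$. Here $y\in\frac\delta2+\mathbb N$, with $w_0=2/(1-x^2)$, $w_{1/2}=1/(1+x)$, and $w_y=1$ otherwise. For strictly decreasing sequences $l$ and $y$, the $0$-$1$ matrix recording $y_j\le l_i$ has determinant $1$ if $l_1\ge y_1>l_2\ge y_2>\cdots$, and determinant $0$ otherwise. The Cauchy--Binet formula now gives~\eqref{pieri}, once we include the factor $(1-x)^{-\delta}$ from the zero weight of $V$.

Given $T$ and an arbitrary $G$, let $u_j$ be the weakly increasing word of left endpoints of the arcs $(i,j)\in G$ with $i<j$. Put $P_n=T$. Obtain $P_j'$ from $P_j$ by deleting the entries $j$, and let $P_{j-1}$ be the plactic product $u_j\cdot P'_j$. Let $\mu^j$ and $\xi^j$ be the shapes of $P_j$ and $P'_j$. By the bijective Pieri rule~\cite[Ch.~2 and App.~A]{Ful}, this is a bijection from pairs $(T,G)$ without loops to sequences
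\[
\varnothing=\mu^0\succ\xi^1\prec\mu^1\succ\dots\succ\xi^n\prec\mu^n=\tau .
\]
The tableau $P_j$ is the insertion tableau of the letters $\le j$ of the word $u_{j+1}\cdots u_n\,\mathrm{word}(T)$. Its number of rows is the length of a longest strictly decreasing subword. Hence $\ell(\mu^j)=h_G(j,j+1)$, and likewise $\ell(\xi^j)=h_G(j-1,j+1)$. Loops do not affect these values.

Thus all non-loops have level $\le r$ exactly when all $\ell(\mu^j)\le r$. The loops and paint permitted at $j$ then have generating function $w(\mu^{j-1},\xi^j)$. The lemma follows by applying~\eqref{pieri} $n$ times.
\end{proof}

\section{Stanley decompositions for modules of $\Or(V)$-covariants}

\subsection{Main result for the orthogonal group}

Let $b$ be the symmetric form on $V$. Choose a basis of $V$ consisting of mutually orthogonal hyperbolic pairs $e_s,e_{-s}$ for $1\le s\le r$, and a unit vector $e_0$ orthogonal to them if $k$ is odd. On $V^n$ put $f_{ij}=b(v_i,v_j)$ and $x_{sj}=b(e_s,v_j)$. For a column $J$, put $\det_J=\det(x_{sj})_{1\le s\le\#J,\,j\in J}$.

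We recall some standard facts; see~\cite{GW}. The simple $\Or(V)$-modules $U_\sigma$ are self-dual, and are labeled by the partitions with $\sigma'_1+\sigma'_2\le k$. Let $\tau$ be obtained from $\sigma$ by changing the length of its first column to $\ell=\min\{\sigma_1',k-\sigma_1'\}$. Let $A_\tau\subset\C[V^n]$ be the space of $\SO(V)$-highest weight vectors of weight $\tau$, for the flag determined by $e_1,\dots,e_r$. Let $\kappa$ be the reflection which negates $e_0$ if $k$ is odd, and exchanges $e_{\pm r}$ if $k$ is even. Evaluation at a highest weight vector identifies $M_\sigma=(\C[V^n]\otimes U_\sigma)^{\Or(V)}$ with $A_\tau$ if $2\sigma'_1=k$. It identifies $M_\sigma$ with the $(+1)$-eigenspace of $\kappa$ on $A_\tau$ if $2\sigma_1'<k$, and with the $(-1)$-eigenspace if $2\sigma_1'>k$.

\begin{dfn}
A \emph{forest} on an $I$-diagram $(G,E)$ has as nodes the elements of $E$, which are given level $r+1$, and some of the non-loop arcs of $G$. The parent of an arc of level $s$, if it has one, is an enclosing arc of level $s-1$. The parent of $j\in E$, if it has one, is an arc $(i',j')$ of level $r$ with $i'<j$ and $j'\ge j+\delta$. For even $k$ we require every $j\in E$ to have a parent; necessarily $j'=j$. Arcs of $G$ outside the forest are called \emph{loose}.
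\end{dfn}

Let $\ext(v)$, $\con(v)$ and $\star$ denote exterior multiplication, contraction and the Hodge star on $\Wedge V$. To each node $\nu$ of level $p+1$ we attach an operator $C_\nu$ on $\Wedge^pV$:
\[
C_j=\star\,\ext(v_j)^\delta\quad(j\in E),\qquad C_{(i,j)}=\con(v_i)\Big(\prod_{\text{children }\nu}C_\nu\Big)\ext(v_j).
\]
Products are taken in any fixed order.

Let $\mathcal J_\tau$ be the set of triples $(T,\f,E)$, where $T\in\SSYT(\tau,n)$ has first column $I$, where $\f\in\mathcal F_I$, and where $E$ is a set of paintable vertices. We build a forest on the $I$-diagram $(\cor(\f,E),E)$, starting from the nodes $E$. By the definition of $h_G$, each node of level $p+1\ge2$ has an arc or a ray of level $p$ in the position required of a parent. Choose one. If it is an arc, make it the parent and continue. If it is a ray, make the node a root. Nodes of level $1$ are also roots.

Thus the roots of level $p+1$ lie to the right of $i_p$, and $0\le p\le\ell$. Let $R_p$ be the product of their operators. Define
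\begin{equation}\label{eta}
\begin{split}
\psi&=R_0\,\con(v_{i_1})\,R_1\cdots\con(v_{i_\ell})\,R_\ell\,(e_1\wedge\dots\wedge e_\ell),\\
\eta_{T,\f,E}&=\psi\cdot\prod_{\text{other columns $J$ of $T$}}{\det}_J\cdot\prod_{\text{loose corners }(i,j)}f_{ij}.
\end{split}
\end{equation}
Any of the permitted choices will do. If $E=\varnothing$, then $\psi=\pm\det_I$.

\begin{theorem}\label{thm:O}
Let $k$, $n$ and $\sigma$ be arbitrary. Let $\mathcal J(\sigma)\subseteq\mathcal J_\tau$ consist of the triples with $\#E$ even if $2\sigma_1'<k$, of those with $\#E$ odd if $2\sigma'_1>k$, and of all triples if $2\sigma_1'=k$. Then we have the Stanley decomposition
\[
(\C[V^n]\otimes U_\sigma)^{\Or(V)}\cong\bigoplus_{(T,\f,E)\in\mathcal J(\sigma)}\C[f_{ij}\mid(i,j)\in\f]\cdot\eta_{T,\f,E},
\]
and the Hilbert--Poincar\'e series
\[
P(M_\sigma;t)=t^{|\tau|}\sum_{(T,\f,E)\in\mathcal J(\sigma)}\frac{t^{2\#\cor(\f,E)+\delta\#E}}{(1-t^2)^{\#\f}}.
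\]
Summing over all of $\mathcal J_\tau$ gives the module $A_\tau$ of $\SO(V)$-covariants.
\end{theorem}

The proof occupies the next subsection.

\begin{ex}[$k=n=3$, $\sigma=(2)$]
If $i_1=3$, then $\f=\PP$ and only the vertex $2$ is paintable. If $i_1=2$, then $\f=\PP$, and $E=\{2,3\}$ is allowed. This $E$ makes $(1,3)$ a corner, and $\psi$ is proportional to $\det(v_1,v_2,v_3)\det(e_1,v_2,v_3)$. If $i_1=1$, then $\f=\PP\setminus\{(2,3)\}$, and $E=\{2,3\}$ gives $\psi$ proportional to $f_{13}x_{12}-f_{23}x_{11}$. There are one, two and three tableaux in these cases, so
\[
P(M_\sigma;t)=t^2\left(\frac{1+2(1+t^4)}{(1-t^2)^6}+\frac{3(1+t^2)}{(1-t^2)^5}\right)=\frac{6t^2-t^6}{(1-t^2)^6}.
\]
\end{ex}

\subsection{A linear basis}

In a polynomial ring $A[x_1,\dots,x_N]$, say that $g$ has \emph{type} $a$ and \emph{residue} $g'$ if $g\equiv x_ag'$ modulo $(x_{a+1},\dots,x_N)$.

\begin{lemma}\label{lem:tri}
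Suppose that $\sum_\nu g_{\nu0}\,g_{\nu1}\cdots g_{\nu d}=0$, where $d\ge1$ and each $g_{\nu q}$ with $q\ge1$ has type $a_{\nu q}$ and residue $g'_{\nu q}$. Let $u$ be the least of the monomials $u_\nu=\prod_q x_{a_{\nu q}}$, in the lexicographic order with $x_N>\dots>x_1$. Let $x_i$ be the least variable dividing $u$. Then
\[
\sum_{u_\nu=u}g_{\nu0}\,g'_{\nu1}\cdots g'_{\nu d}\in(x_{i+1},\dots,x_N).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak a$ be generated by the monomials of degree $d$ greater than $u$. The relation shows that $u$ times the displayed sum lies in $\mathfrak a$. Each generator of $\mathfrak a$ has a larger exponent than $u$ in some $x_a$ with $a>i$. Hence $(\mathfrak a:u)\subseteq(x_{i+1},\dots,x_N)$.
\end{proof}

Let $V_p$ be the orthogonal complement of $e_{\pm1},\dots,e_{\pm p}$. If $C$ is a word in the operators $\ext(v_a)$, $\con(v_a)$ and $\star$, let $C^{(p)}$ be the same word acting on $\Wedge V_p$, with each $v_a$ replaced by its projection to $V_p$.

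\begin{lemma}\label{lem:red}
Let $1\le s\le r$, and let $C$ involve only vectors $v_a$ with $a>i$. Let $\omega\in\Wedge V_s$ be homogeneous, of a degree that $C^{(s)}$ maps to degree $0$. With respect to $x_{s1},\dots,x_{sn}$, the function $(\con(v_i)C)^{(s-1)}(e_s\wedge\omega)$ has type $i$, and its residue is a nonzero constant times $C^{(s)}\omega$.
\end{lemma}

\begin{proof}
Set $x_{sa}=0$ for $a>i$. The projection of each such $v_a$ to $V_{s-1}$ then lies in $\C e_s\oplus V_s$. So the map $e_s\wedge{}:\Wedge V_s\to\Wedge V_{s-1}$ anticommutes with $\ext(v_a)$ and $\con(v_a)$. In each degree it commutes with $\star$ up to a nonzero constant, because $e_s$ is an eigenvector of the Hodge star of the plane $\langle e_s,e_{-s}\rangle$. Finally, $\con(v_i)e_s=x_{si}$.
\end{proof}

The \emph{value} of a node $\nu$ of level $p+1$ is the polynomial $C_\nu^{(p)}1$. A \emph{realization} of an $I$-diagram is the product of the values of the roots of some forest on it, multiplied by $f_{ij}$ for each loose arc $(i,j)$. Define the linear subspace
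\[
W_I=\{x_{sj}=0\text{ for }1\le s\le\ell\text{ and }j>i_s\}\subseteq V^n.
\]

\begin{prop}\label{prop:indep}
Realizations of distinct $I$-diagrams are linearly independent on $W_I$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Deleting $n$ from $I$ changes neither $W_I$ nor the diagrams, so assume $n\notin I$. Take a nonempty relation with all coefficients nonzero. We will extract from it a relation for $n-1$.

\emph{Step 1: the vertex $n$.} First let $k$ be even and $\ell<r$. Then $\kappa$ preserves $W_I$ and multiplies each realization by $(-1)^{\#E}$. We may therefore assume that $\#E$ has the same parity in all terms. Then $E\setminus\{n\}$ determines $E$.

Now consider the loops and paint at $n$, for either parity of $k$.
\begin{itemize}
\item If $\ell<r$, the loops contribute a power of $f_{nn}$, which is nonzero on $W_I$. For odd $k$ the vertex $n$ is unpainted.
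\item If $\ell=r$ and $k$ is odd, then $f_{nn}=x_{0n}^2$ on $W_I$. A painted $n$ is a root, with value proportional to $x_{0n}$. So the loops and paint contribute a power of $x_{0n}$, whose exponent determines both.
\item If $\ell=r$ and $k$ is even, there are no loops or paint at $n$.
\end{itemize}
Divide the relation by the least of these powers, and substitute $v_n=c_1e_1+\dots+c_re_r$. This kills $f_{nn}$ and $x_{0n}$, so only the terms with the least power remain.

\emph{Step 2: the arcs $(i,n)$ with $i<n$.} Such an arc is loose or is a root. It has level $s$ exactly when $i_{s-1}<i\le i_s$. On $W_I$ its factor is a linear form in $c_s,\dots,c_r$. The coefficient of $c_s$ has type $i$ with respect to the variables $x_{s\bullet}$. Its residue is a nonzero constant times the product of the values of the children of the arc. This follows from Lemma~\ref{lem:red} for a root, and is clear for a loose arc. No other factors involve $v_n$.

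Let $d_s$ be the number of these arcs of level $s$. Choose the lexicographically greatest $(d_1,\dots,d_r)$ that occurs, and take the coefficient of $c_1^{d_1}\cdots c_r^{d_r}$. Only terms with this sequence contribute. Then apply Lemma~\ref{lem:tri} in turn for each $s$ with $d_s>0$, using the variables $x_{sa}$ with $a\le\min\{i_s,n-1\}$. We obtain a nonempty relation, with nonzero coefficients, among terms that all have the same arcs $(i,n)$. In each term the factors of those arcs have been replaced by their residues. The relation holds on $W_{I'}\subseteq V^{n-1}$, where $i'_s$ is the least left endpoint of an arc $(i,n)$ of level $s$, or is $i_s$ if $d_s=0$. Since $i_{s-1}<i_s'\le i_s$, the finite $i'_s$ increase strictly.

\emph{Step 3: induction.} For $i<n$ we have $h_G(i,n)=\#\{s\mid i_s'\le i\}$. So deleting the vertex $n$ and its arcs turns each remaining diagram into an $I'$-diagram, with unchanged levels. By Steps 1 and 2, these $I'$-diagrams are distinct. The children of the deleted arcs become roots; for even $k$, a painted $n$ has a nonzero constant value and is discarded. Thus the new terms are realizations of distinct $I'$-diagrams. This contradicts the induction hypothesis.
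\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:O}]
The operators in~\eqref{eta} are $\SO(V)$-equivariant, so $\eta_{T,\f,E}\in A_\tau$. Consider all products of an $\eta_{T,\f,E}$ with a monomial in the $f_{ij}$, $(i,j)\in\f$. By Lemma~\ref{lem:intervals} they are indexed by $\mathcal B(\tau)$, compatibly with multidegree. By the last assertion of that lemma, the forest on the corners remains a forest when the extra factors are added as loose arcs. By Lemma~\ref{lem:count}, the products form a basis of $A_\tau$ if they are linearly independent.

To prove independence, put
\[
\psi_p=\big(\con(v_{i_{p+1}})R_{p+1}\cdots\con(v_{i_\ell})R_\ell\big)^{(p)}(e_{p+1}\wedge\dots\wedge e_\ell).
\]
Then $\psi=(R_01)\psi_0$ and $\psi_\ell=1$. By Lemma~\ref{lem:red}, $\psi_{s-1}$ has type $i_s$ with respect to $x_{s\bullet}$, with residue a nonzero constant times $(R_s^{(s)}1)\psi_s$. The factors $\det_J$ have the same form, with every $R_p$ equal to $1$.

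Given a nontrivial relation, apply Lemma~\ref{lem:tri} to the variables $x_{s\bullet}$ with $d=\tau_s$, for $s=1,\dots,\ell$ in turn. Step $s$ fixes the $s$th row of $T$, and sets $x_{sj}=0$ for $j$ greater than the first entry of that row. We arrive at a nontrivial relation on $W_I$ among terms with a single tableau $T$. These terms are realizations of distinct $I$-diagrams, which contradicts Proposition~\ref{prop:indep}.

This proves the decomposition of $A_\tau$. If $2\ell<k$, then $\kappa$ fixes $e_1,\dots,e_\ell$ and anticommutes with $\star$. So it multiplies $\eta_{T,\f,E}$ by $(-1)^{\#E}$, which gives the decomposition of $M_\sigma$. The series is read off from the degrees.
\end{proof}

\section{Unitary highest weight modules beyond dual pairs}\label{sec:beyond}

\subsection{Hermitian symmetric pairs}\label{sub:class}

Let $\g=\p^-\oplus\kk\oplus\p^+$ be simple of Hermitian type, with highest root $\theta$. Put $S=\C[\p^+]=\C[z_\beta\mid\beta\in\Phi(\p^+)]$, where $z_\beta\in\p^-$ has weight $-\beta$ and degree $1$. Let $F_\lambda$ be the simple $\kk$-module with highest weight $\lambda$, placed in degree $0$. Let $N_\lambda=S\otimes F_\lambda$ be the generalized Verma module, and suppose that its simple quotient $L_\lambda$ is unitarizable. Form the Dynkin diagram on $-\theta$ and the compact simple roots orthogonal to $\lambda$. Let $Q$ be the root system of the component containing $-\theta$.

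By the classification~\cite{EHW,Jak} (see also~\cite{DES}), one of the following holds.
\begin{enumerate}
\item $L_\lambda=N_\lambda$ is free over $S$.
\item $L_\lambda$ is a module of covariants for $\GL_k$, $\Or_k$ or $\Sp_{2k}$. This accounts for all non-free $L_\lambda$ for $\mathfrak{su}(p,q)$ and $\mathfrak{sp}(2n,\mathbb R)$, and for $\so^*(2n)$ when $Q$ is of type $\so^*(2p)$ with $p\ge3$.
\item $\dim F_\lambda=1$, and $L_\lambda$ is the coordinate ring of an orbit closure $\overline{\mathcal O}_k\subset\p^+$.
\item The real form is $\so^*(2n)$, $\so(2,N)$ with $N\ge5$, $\mathsf E_6$ or $\mathsf E_7$, and $Q$ is of type $\mathfrak{su}(1,p)$.
\item $(\g,Q)$ is of type $(\mathsf E_6,\mathsf D_5)$ or $(\mathsf E_7,\mathsf D_6)$.
\end{enumerate}
We use two further facts. The first is from~\cite{DES,EJ}. In cases (4) and (5), the kernel of $N_\lambda\to L_\lambda$ is generated over $S$ by the PRV component of $V_j\otimes F_\lambda$. This is the component with extremal weight $\lambda$ plus the lowest weight of $V_j$. Here $V_1=\p^-$, and $V_2\subset S^2\p^-$ is the space of quadrics defining $\overline{\mathcal O}_1$. We have $j=1$ in case (4), and $j\in\{1,2\}$ in case (5). The second fact is~\cite[Prop.~3.9]{EHW}:
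\begin{equation}\label{dirac}
\|\mu+\rho\|>\|\lambda+\rho\|\quad\text{for each $\kk$-type $F_\mu$ of $L_\lambda$ of positive degree.}
\end{equation}

Case (1) is trivial. Case (2) is settled by Theorem~\ref{thm:O} and~\cite{EH2}. Case (3) is an instance of~\eqref{schubert} below.

We also set aside the module in case (4) with $N=2m+1$ and $F_\lambda$ the spin representation. Its relations are $\sum_\beta z_\beta\otimes c_\beta e$ for $e\in F_\lambda$, where $c_\beta$ is Clifford multiplication. For the unique short root $\beta_0\in\Phi(\p^+)$ the operator $c_{\beta_0}$ is invertible. Hence $L_\lambda=\C[z_\beta\mid\beta\ne\beta_0]\otimes F_\lambda$. From now on, $L_\lambda$ is any other module in case (4) or (5).

\subsection{Main result outside the dual pair setting}

Let $K$ be the simply connected group with Lie algebra $[\kk,\kk]$. The center of $\kk$ is recorded by the grading. Let $B\subset K$ be the Borel subgroup with the \emph{negative} roots, and let $P\supseteq B$ be the parabolic subgroup attached to $\lambda$, with Weyl group $W_\lambda$. A $P$-module $A$ defines a sheaf $\LL(A)$ on $K/P$, and $H^0(\LL(\C_\lambda))=F_\lambda$. For a Schubert variety $X_v\subseteq K/P$, put $\Dem_vA=H^0(X_v,\LL(A))$.

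Littelmann and Seshadri~\cite{LS} proved that $\LL(\C_\lambda)$ has a $B$-equivariant filtration with one factor $\mathcal O_{X_{v(\pi)}}$, twisted by a character, for each Lakshmibai--Seshadri path $\pi$ of shape $\lambda$. Here $v(\pi)$ is the final (smallest) direction of $\pi$. Choose a weight vector $e_\pi\in F_\lambda$ in the corresponding step of the filtration which maps to the section $1$ of that factor.

Define a $P$-stable subvariety $Z\subset\p^+$ as follows. If $j=1$, it is the zero set of the span $R$ of the $z_\beta$ with $\beta\in Q\cap\Phi(\p^+)=W_\lambda\theta$. If $j=2$, it is the zero set of the lowest weight vector $q_1\in V_2$. For $D\subseteq\Phi(\p^+)$, write $S_D=\C[z_\beta\mid\beta\notin D]$.

\begin{prop}\label{prop:pieces}
For every $v$ we have $H^{>0}(X_v,\LL(\C[Z]))=0$ and
\[
\Dem_v\C[Z]=\bigoplus_{(D,\m)\in\EE(v)}S_D\cdot\m,
\]
where the finite sets $\EE(v)$ are given in Sections~\ref{sub:sostar}--\ref{sub:ED}. Each $\m$ is a squarefree monomial in the $z_\beta$, except for the element $\varsigma$ of degree $1$ in Section~\ref{sub:so2}.
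\end{prop}

\begin{theorem}\label{thm:all}
We have the Stanley decomposition and Hilbert--Poincar\'e series
\[
L_\lambda=\bigoplus_\pi\ \bigoplus_{(D,\m)\in\EE(v(\pi))}S_D\cdot\m\,e_\pi,
\qquad
P(L_\lambda;t)=\sum_\pi\ \sum_{(D,\m)\in\EE(v(\pi))}\frac{t^{\deg\m}}{(1-t)^{\dim\p^+-\#D}},
\]
where $\pi$ ranges over the Lakshmibai--Seshadri paths of shape $\lambda$ for $K$.
\end{theorem}

\begin{proof}[Proof, assuming Proposition~\ref{prop:pieces}]
Put $M=H^0(K/P,\LL(\C[Z]\otimes\C_\lambda))$. Tensor the filtration above with the locally free sheaf $\LL(\C[Z])$. By the proposition there is no higher cohomology, and $M$ is filtered by $S$-submodules with factors $\Dem_{v(\pi)}\C[Z]\cdot e_\pi$. Hence $M$ has the stated decomposition. It remains to show that $M\cong L_\lambda$.

Suppose $j=2$. On $[\kk,\kk]$, the weight of $q_1$ is $-\omega$ for a fundamental weight $\omega$, and $\lambda=a\omega$ with $a\ge1$. The sequence $0\to Sq_1\to S\to\C[Z]\to0$ and the Borel--Weil--Bott theorem give
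\[
0\to S\otimes F_{(a-1)\omega}\to N_\lambda\to M\to0 .
\]
Here $F_{(a-1)\omega}$ is the PRV component of $V_2\otimes F_\lambda$, so $M=L_\lambda$.

Suppose $j=1$. The natural map $N_\lambda\to M$ is surjective. This follows from the decomposition when all $\m$ are monomials, and the remaining case is checked in Section~\ref{sub:so2}. Let $\beta_Q$ be the lowest root in $W_\lambda\theta$. The weight $\lambda-\beta_Q$ is $\kk$-dominant: this is automatic for $\g$ simply laced, and in type $\mathsf B$ it fails only for the excluded spin representation. So it is the highest weight of the PRV component. The image of that component in $\p^-\otimes\C_\lambda$ is generated under $B$ by a multiple of $z_{\beta_Q}\otimes1$, and hence lies in $R\otimes\C_\lambda$. By Frobenius reciprocity the component maps to zero in $M$. We obtain a surjection $L_\lambda\to M$, which is bijective in degree $0$.

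Since $\lambda-\beta_Q$ is the weight of a singular vector of $N_\lambda$, the Casimir operator gives $\langle\lambda+\rho,\beta_Q^\vee\rangle=1$. The other simple roots of $Q\cap\Phi^+$ are simple in $\g$ and orthogonal to $\lambda$. Thus $\lambda+\rho-\rho_Q$ is orthogonal to $Q$. By Kostant's theorem~\cite{Kos}, the highest weights of $\Wedge R$ have the form $w\rho_Q-\rho_Q$, with $w$ in the Weyl group of $Q$. So the highest weights of $\Wedge R\otimes\C_\lambda$ have the form $w(\lambda+\rho)-\rho$.

The Koszul resolution of $\C[Z]$ and Bott's theorem now express $\ch M$ as a finite integer combination of characters $\ch N_\mu$ with $\|\mu+\rho\|=\|\lambda+\rho\|$. The same is true of $\ch L_\lambda$, and hence of the character of the kernel of $L_\lambda\to M$. If this kernel were nonzero, its component of least degree would contain such an $F_\mu$. This contradicts~\eqref{dirac}.
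\end{proof}

The rest of the paper defines the sets $\EE(v)$ and proves Proposition~\ref{prop:pieces}.

\subsection{Demazure functors and excited diagrams}\label{sub:tools}

For a simple reflection $s$ of $K$, let $\Dem_s$ denote induction from $B$ to the minimal parabolic subgroup $P_s$. Its higher derived functors vanish on $\C[X]$ whenever $X$ is a closed $B$-stable subvariety of a $K$-module, because $\C[X]$ is a quotient of a $P_s$-module and $P_s/B$ is a curve. Suppose we apply the letters of a reduced word for $v$ from right to left, and obtain such a ring at each step. Then the final ring is $\Dem_v\C[Z]$, and the higher cohomology vanishes~\cite[II.14]{Jan}. We say that $s$ \emph{sends} $X$ to $X'$ if $\Dem_s\C[X]=\C[X']$. If $X$ is $P_s$-stable, then $s$ fixes $X$.

\begin{lemma}\label{lem:move}
Let $X\subset X'$ be irreducible closed subvarieties of a $K$-module, with $\dim X'=\dim X+1$. Suppose that $X$ is $B$-stable, and that $X'$ is normal and $P_s$-stable. Suppose that a two-dimensional simple $P_s$-submodule of $\C[X']$ has a $B$-eigenvector $g$ such that $g$ vanishes on $X$ but $sg$ does not. Then $s$ sends $X$ to $X'$.
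\end{lemma}

\begin{proof}
The map $P_s\times_BX\to X'$ is proper. It is surjective because $X$ is not $P_s$-stable. Over a point $x$ where $(g,sg)\neq0$, the condition $g(h^{-1}x)=0$ determines $hB\in\mathbb P^1$. So the map is birational, and Zariski's main theorem applies.
\end{proof}

We next recall the Schubert patches in $\p^+$. List $\Phi(\p^+)$ as $\beta_1,\beta_2,\dots$, in an order extending the root order. There are simple roots $\alpha(\beta_a)$ of $\g$ such that $\beta_a=s_{\alpha(\beta_1)}\cdots s_{\alpha(\beta_{a-1})}\alpha(\beta_a)$. Call $s_{\alpha(\beta)}$ the \emph{label} of $\beta$. For $D\subseteq\Phi(\p^+)$, let $w_D$ be the ordered product of its labels. For a filter (upper order ideal) $\II\subseteq\Phi(\p^+)$, put
\[
Y_\II=\{x\in\p^+\mid\exp(x)\,w_{\Phi(\p^+)}\in\overline{B^-w_\II B^+}\},
\]
where $B^\pm$ are the standard Borel subgroups of the adjoint group of $\g$. This is an open subset of a Schubert variety in the compact Hermitian symmetric space, and has codimension $\#\II$. The varieties $\overline{\mathcal O}_k$ are of this form. So is $\p^+\cap\mathfrak l$ for a standard Levi subalgebra $\mathfrak l$, with $\II$ the set of roots not in $\mathfrak l$. The usual rule for Schubert varieties reads as follows:
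\begin{equation}\label{rule}
\text{$s$ sends $Y_\II$ to $Y_{\II\setminus\{\beta\}}$ if $\II$ has a minimal element $\beta$ labeled $s$, and fixes $Y_\II$ otherwise.}
\end{equation}

An \emph{excited diagram} of $\II$ is a set $D$ with $\#D=\#\II$ and $w_D=w_\II$. Knutson~\cite[Thm.~7]{Knu} proved that a lexicographic initial ideal of $Y_\II$ is the Stanley--Reisner ideal of the subword complex. (His Bott--Samelson coordinates are the $z_\beta$ up to sign, since $\p^+$ is abelian.) In other words, a monomial is standard if and only if its support misses some excited diagram.

We sort the standard monomials by the greedy procedure of~\cite{KM}. Scan the complement of the support in decreasing order. Keep a root if, together with the roots already kept, it forms an excited diagram of a filter contained in $\II$. By the lifting property of the Bruhat order, this produces an excited diagram of $\II$ whenever the complement contains one. Let $\cor(D)$ be the set of $\beta\notin D$ such that $\beta$ and the later elements of $D$ form an excited diagram of a filter contained in $\II$. The output is $D$ exactly when the support contains $\cor(D)$ and misses $D$. Hence
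\begin{equation}\label{schubert}
\C[Y_\II]=\bigoplus_{\text{excited diagrams $D$ of $\II$}}S_D\cdot\prod_{\beta\in\cor(D)}z_\beta .
\end{equation}
Whenever $\Dem_v\C[Z]$ is the ring of a Schubert patch, or of its product with an affine space, $\EE(v)$ is given by~\eqref{schubert}. For the coordinate subspace $\{z_\beta=0\text{ for }\beta\in D\}$ it is $\{(D,1)\}$.

\subsection{The case $\so^*(2n)$}\label{sub:sostar}

Here $\p^+$ is the space of alternating matrices, $\theta=\varepsilon_1+\varepsilon_2$, and $s_a=(a,a+1)$. For $0\le c<m$, take the Schubert patch for $\so^*(2m)$ with filter $\{\varepsilon_1+\varepsilon_2,\dots,\varepsilon_1+\varepsilon_{c+1}\}$. Let $Y(m,c)$ be the set of matrices whose leading $m\times m$ block lies in this patch. Then $Z=\{z_{12}=\dots=z_{1,p+1}=0\}=Y(p+1,p)$. The only nontrivial moves are
\[
Y(m,c)\xrightarrow{s_{m-c}}Y(m,c-1),\qquad Y(m,c)\xrightarrow{s_m}Y(m-1,c-1)\qquad(c\ge2),
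\]
and $Y(m,1)\to\p^+$ under $s_{2\lfloor m/2\rfloor}$.

To see this, let $c\ge2$. The reflections $s_a$ with $a<m$ act by~\eqref{rule}, and those with $a>m$ act trivially. The second move for $c=m-1$ is Lemma~\ref{lem:move} with $g=z_{1m}$. It follows for smaller $c$ because $\Dem_{s_m}$ commutes with $\Dem_{s_{m-c-1}}\cdots\Dem_{s_1}$. Finally, $Y(m,1)$ is the zero set of the leading Pfaffian of size $2\lfloor m/2\rfloor$, and Lemma~\ref{lem:move} applies with $g$ equal to this Pfaffian.

\subsection{The case $\so(2,N)$}\label{sub:so2}

Put $m=\lfloor N/2\rfloor$. Let $z_1=z_\theta,z_2,\dots,z_p$ be the coordinates in $R$, in decreasing order of their roots. Let $Z_a=\{z_1=\dots=z_a=0\}$, so that $Z=Z_p$ with $p\le m$. For $a<m$, a simple reflection either fixes $Z_a$ or sends it to $Z_{a-1}$, by Lemma~\ref{lem:move} with $g=z_a$. This settles the case $p<m$. If $p=m$ and $N=2m$, then $Z=\p^+\cap\mathfrak l$ for a standard Levi subalgebra of type $\mathsf A_m$, and~\eqref{rule} applies.

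Now let $p=m$ and $N=2m+1$. Let $\varsigma\in\C[Z]$ be the restriction of the coordinate of the short root. It is $P$-invariant, so it acts on $M$ as an $S$-linear operator of degree $1$, preserving the filtration. Normalize the invariant quadratic form $q$ so that $q=\varsigma^2$ on $Z$. Embed $Z$ in $\p^+\oplus\C$ as the graph of $\varsigma$. For $a<m$, let $\widetilde Z_a\subset Z_a\oplus\C$ be the normal quadric $\varsigma^2=q$.

The short simple reflection $s$ is the only one that moves $Z$. The map $P_s\times_BZ\to\widetilde Z_{m-1}$ is birational, because the two isotropic lines orthogonal to a generic vector of $\C^3$ give opposite values of $\varsigma$. So $s$ sends $Z$ to $\widetilde Z_{m-1}$. By Lemma~\ref{lem:move}, the $\widetilde Z_a$ then move just as the $Z_a$ do. Thus for $v\ne1$ we obtain
\[
\Dem_v\C[Z]=\C[\widetilde Z_a]=\C[Z_a]\oplus\C[Z_a]\,\varsigma .
\]
In this case each $\Wedge^iR\otimes\C_\lambda$ is simple with dominant highest weight. The Koszul complex therefore stays exact on global sections, and $N_\lambda\to M$ is surjective, as promised.

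\subsection{The cases $\mathsf E_6$ and $\mathsf E_7$, with $Q$ of type $\mathsf A$ or $j=2$}\label{sub:EA}

We use Bourbaki's numbering and the following notation:
\[
\begin{array}{c|c|c|c|c}
\g&\text{noncompact simple root}&c&(r_1,\dots,r_c)&s_*\\\hline
\mathsf E_6&\alpha_1&2&(s_2,s_4)&s_3\\
\mathsf E_7&\alpha_7&3&(s_1,s_3,s_4)&s_2
\end{array}
\]
Put $z_1=z_\theta$ and $z_{a+1}=r_az_a$. Below $z_c$ lies a $2\times3$ block of coordinates:
\[
y_{11}=z_{c+1},\qquad y_{12}=s_5y_{11},\qquad y_{13}=s_6y_{12},\qquad y_{2i}=s_*y_{1i}.
\]
Put $q_2=s_6q_1$ and $q_3=s_5q_2$. After scaling the coordinates,
\[
q_1=y_{11}y_{22}-y_{12}y_{21}+\sum_{a\le c}z_az_a',\qquad q_2=y_{11}y_{23}-y_{13}y_{21}+\sum_{a\le c}z_az_a'',
\]
where the $z_a'$ and $z_a''$ are $2c$ further coordinates. Modulo $z_1,\dots,z_c$, the quadric $q_3$ is the third maximal minor of the block.

Let $X(a,b)=\{z_1=\dots=z_a=q_1=\dots=q_b=0\}$, where either $b\le2$ and $a+b\le c+1$, or $(a,b)=(c,3)$. These varieties are irreducible and normal. Up to affine factors, $X(a,1)$ is a quadric of rank at least $4$, and $X(c,3)$ is a Segre cone. Likewise $X(a,2)$ is the complete intersection $u\cdot u'=u\cdot u''=0$ in $(\C^d)^3$ with $d\ge3$, whose singular locus has codimension $2d-3$.

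If $j=2$, then $Z=X(0,1)$. If $Q$ is of type $\mathsf A$, then $Z$ is some $X(a,0)$, or else is defined by $z_1,\dots,z_c$ and one of the three lists of coordinates below. The nontrivial moves are:
\[
\begin{array}{l|l}
\{y_{11},y_{21}\}&s_5\text{ to }X(c,1)\\
\{y_{11},y_{12}\}&s_*\text{ to }X(c,1);\quad s_6\text{ to }X(c+1,0)\\
\{y_{11},y_{12},y_{13}\}&s_*\text{ to }X(c,3)\\
X(c+1,0)&s_5\text{ or }s_*\text{ to }X(c,0)\\
X(c,3)&s_4\text{ to }X(c-1,2)\\
\text{other }X(a,b)&r_a\text{ to }X(a-1,b)\text{ if }a>0;\quad s_{7-b}\text{ to }X(a,b-1)\text{ if }b>0
\end{array}
\]
Each unlisted reflection preserves the span of the defining equations. Each listed move follows from Lemma~\ref{lem:move}, where $g$ is a defining equation that the reflection moves out of this span. If there are several, take $g=y_{11}$.

Use a lexicographic order beginning with $y_{22}>y_{13}$. The leading terms of $q_1$ and $q_2$ are $y_{11}y_{22}$ and $y_{13}y_{21}$, which are coprime. On $X(c,3)$ the third minor has leading term $y_{13}y_{22}$, and the three minors form a Gr\"obner basis. So the pairs for $X(a,b)$ are $(\{z_1,\dots,z_a\}\cup D',\m)$, where we identify roots with their coordinates and $(D',\m)$ ranges over:
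\[
\begin{array}{l|l}
b=0&(\varnothing,1)\\
b=1&(\{y_{22}\},1),\ (\{y_{11}\},y_{22})\\
b=3&(\{y_{22},y_{13}\},1),\ (\{y_{11},y_{13}\},y_{22}),\ (\{y_{22},y_{21}\},y_{13})\\
b=2&\text{the pairs for $b=3$, and }(\{y_{11},y_{21}\},y_{22}y_{13})
\end{array}
\]

\begin{ex}
Let $\g=\mathsf E_6$, and let $\lambda$ restrict to $\omega_3$, so that $\dim F_\lambda=16$ and $Q=\mathsf A_5$. The sixteen paths give seven copies of $\p^+$ and three of $X(0,1)$. They also give one copy each of $X(1,0)$, $X(1,1)$, $X(0,2)$, $X(1,2)$, $X(2,3)$ and $Z$. Hence
\begin{align*}
P(L_\lambda;t)&=\frac7{(1-t)^{16}}+\frac{4+3t}{(1-t)^{15}}+\frac{2+3t+t^2}{(1-t)^{14}}+\frac{(1+t)^2}{(1-t)^{13}}+\frac{1+2t}{(1-t)^{12}}+\frac1{(1-t)^{11}}\\
&=\frac{16-10t+t^3}{(1-t)^{16}}.
\end{align*}
\end{ex}

\subsection{The cases $\mathsf E_6$ and $\mathsf E_7$, with $Q$ of type $\mathsf D$ and $j=1$}\label{sub:ED}

For $\mathsf E_6$, the space $Z$ is the $8$-dimensional intersection of $\p^+$ with the standard Levi subalgebra omitting $\alpha_6$. So~\eqref{rule} applies, and $\Dem_v\C[Z]=\C[Y_{\II(v)}]$. The ten filters $\II(v)$ are those contained in the $8$-element filter $Q\cap\Phi(\p^+)$, and $\#\II(v)=8-\ell(v)$.

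For $\mathsf E_7$, the space $Z$ is spanned by the $17$ root spaces in which $\alpha_6$ has coefficient at most $1$. Write $\p^+=\p_0\oplus\p_1\oplus\p_2$ according to the coefficient of $\alpha_1$. The summands have dimensions $10$, $16$ and $1$. Then $Z=Z'\oplus Z''$, where $Z''\subset\p_1$ has dimension $8$, and $Z'\subset\p_0$ is the hyperplane $z_\gamma=0$ for the highest root $\gamma$ of $\p_0$. Let $v$ be a minimal coset representative.

\emph{Suppose that $v$ involves $s_1$.} Since $K/P$ is minuscule, $v=v's_1u$ with lengths adding, where $u=s_3s_4s_5s_6$. Put $w=s_1s_3s_4s_2s_5s_4s_3s_1$. Under the subgroup of type $\mathsf D_5$ with nodes $1,\dots,5$, the space $Z$ is the sum of a line and a half-spin representation. So the $\mathsf E_6$ case gives $\Dem_w\C[Z']=\C[Z]$. We compute
\[
w\alpha_6=\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6,\qquad uw\alpha_6=\alpha_1 .
\]
Hence $s_1uw=uws_6$, and both words are reduced. By Lemma~\ref{lem:move}, $s_6$ sends $Z'$ to $\p_0$. Therefore
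\[
\Dem_v\C[Z]=\Dem_{v'}\Dem_u\Dem_w\C[\p_0].
\]
Since $\p_0$ is the intersection of $\p^+$ with a standard Levi subalgebra, this is the ring of the Schubert patch found by~\eqref{rule}.

\emph{Suppose that $v$ does not involve $s_1$.} Then $X_v$ is a Schubert variety in the $8$-dimensional quadric for the subgroup of type $\mathsf D_5$ with nodes $2,\dots,6$. For this subgroup, the pair $(\p_1,Z'')$ is the pair $(\p^+,Z)$ of the $\mathsf E_6$ case. Let $\EE'(v)$ be the set of pairs given by~\eqref{schubert} for $Y_{\II(v)}\subseteq\p_1$.

The boundary $\partial X_v$ is empty, or is a Schubert variety $X_{v_1}$, or (for one $v$) is a union $X_{v_1}\cup X_{v_2}$. In the first two cases put $\EE''(v)=\varnothing$ and $\EE''(v)=\EE'(v_1)$, respectively. In the third case, $\II(v_1)$ and $\II(v_2)$ are each obtained by adding one element below the same $3$-element chain. Run the greedy procedure of Section~\ref{sub:tools}, allowing filters contained in either of them. Let $\EE''(v)$ consist of the excited diagrams of both filters, with the corners given by this procedure.

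In every case $\EE''(v)$ decomposes $H^0(\partial X_v,\LL(\C[Z'']))$, and the higher cohomology vanishes. For the union this follows from the Mayer--Vietoris sequence. Indeed, the monomials standard for $\II(v_1)$ or for $\II(v_2)$ are independent in $H^0$. A monomial is standard for both exactly when it is standard for $\II(v_1)\cup\II(v_2)$, which corresponds to $X_{v_1}\cap X_{v_2}$. So the dimensions agree in each degree.

On $X_v$ we have $\LL(\C[Z'])=\mathcal O_{X_v}[z_\beta]/(\sum_\beta y_\beta z_\beta)$, where $\beta$ ranges over the roots of $\p_0$ and the $y_\beta$ are homogeneous coordinates on the quadric. The zero scheme of $y_{v\gamma}$ on $X_v$ is the reduced boundary $\partial X_v$. Filter by the degree in $z_{v\gamma}$. Since $X_v$ is integral, the associated graded sheaf is
\[
\mathcal O_{X_v}[z_\beta]/(y_{v\gamma}z_{v\gamma})=\mathcal O_{X_v}[z_\beta\mid\beta\ne v\gamma]\ \oplus\ z_{v\gamma}\,\mathcal O_{\partial X_v}[z_\beta].
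\]
After tensoring with $\LL(\C[Z''])$, neither summand has higher cohomology. Hence $\LL(\C[Z])$ has none on $X_v$, and the monomial bases of the two summands lift to a basis of $\Dem_v\C[Z]$. The coordinate $z_\theta$ of $\p_2$ acts by zero, so
\[
\EE(v)=\{(D\cup\{\theta,v\gamma\},\,\m)\mid(D,\m)\in\EE'(v)\}\ \sqcup\ \{(D\cup\{\theta\},\,z_{v\gamma}\m)\mid(D,\m)\in\EE''(v)\}.
\]
This completes the proof of Proposition~\ref{prop:pieces}, and with it the proof of Theorem~\ref{thm:all}.\qed

\end{document}
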